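\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\goeso}{\xrightarrow{\mathrm{o}}}
\newcommand{\goesun}{\xrightarrow{\mathrm{un}}}
\newcommand{\goesuo}{\xrightarrow{\mathrm{uo}}}

\begin{document}

\title[Disjointification of un-null nets]
{Disjointification of Un-null Nets\\ in Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Banach lattice, un-convergence, uo-convergence, disjoint sequence}
\subjclass[2020]{Primary: 46B42. Secondary: 46A40}

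\begin{abstract}
Deng, O'Brien, and Troitsky proved that every un-null net in a Banach lattice contains a sequence which differs from a disjoint sequence by a norm null one. We give a shorter proof, consisting of one series and one explicit formula. It needs no reduction to positive nets and no Riesz decomposition, and it shows that the error tends to zero relatively uniformly. The theorems linking un-convergence with uo-convergence and with convergence in measure follow quickly. We also reprove, without representation theory, their description of the spaces in which un-null and uo-null sequences coincide.
\end{abstract}

\maketitle

\section{Introduction}

Let us first fix the terminology. The letter $X$ denotes a real Banach lattice, and an arrow without a label denotes norm convergence. A net $(x_\alpha)$ in $X$ is \term{order null}, written $x_\alpha\goeso 0$, if there is a net $z_\beta\downarrow 0$ each term of which dominates a tail of $\bigl(\abs{x_\alpha}\bigr)$. It is \term{uo-null}, written $x_\alpha\goesuo 0$, if $\abs{x_\alpha}\wedge u\goeso 0$ for each $u\in X_+$. It is \term{un-null}, written $x_\alpha\goesun 0$, if $\abs{x_\alpha}\wedge u\to 0$ for each $u\in X_+$. The space is \term{order continuous} if $z_\beta\downarrow 0$ implies $z_\beta\to 0$; in such a space uo-null nets are clearly un-null. A sequence of indices is \term{increasing} if $\alpha_1\le\alpha_2\le\cdots$, with strict inequalities unless the index set has a largest element.

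Our subject is the theorem of Kade\v c--Pe{\l}czy\'nski type due to Deng, O'Brien, and Troitsky \cite[Theorem~3.2]{DOT}: in any Banach lattice, any un-null net is asymptotically disjoint along some increasing sequence of indices. We regard this as the main theorem of \cite{DOT}, and prove a slightly stronger statement directly from the definitions in Section~\ref{sec:disj}. In Section~\ref{sec:meas} we deduce \cite[Theorems~4.4 and~4.6]{DOT}, which identify un-convergence as an abstract form of convergence in measure. Section~\ref{sec:atom} contains a measure-free proof of \cite[Theorem~5.3]{DOT}. No result of \cite{DOT} is used in the proofs.

\section{Almost disjoint sequences}\label{sec:disj}

The idea is to absorb all the overlaps into a single vector $e$, and then to shrink the $k$-th term towards zero by $2^{-k}e$.

\begin{theorem}\label{main}
If $x_\alpha\goesun 0$ in $X$, then there are an increasing sequence of indices $(\alpha_k)$, a disjoint sequence $(d_k)$, and a vector $e\in X_+$ such that
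\[
  \abs{x_{\alpha_k}-d_k}\le 2^{-k}e\qquad\text{for all }k.
\]
In particular, $x_{\alpha_k}-d_k\to 0$.
\end{theorem}

\begin{proof}
Since the net is un-null, we can recursively choose increasing indices $\alpha_k$ so that the vectors $y_k=x_{\alpha_k}$ satisfy
\[
  \norm{r_k}\le 4^{-k},\qquad\text{where}\quad
  r_k=\abs{y_k}\wedge\sum_{i<k}\abs{y_i}.
\]
Define
\[
  e=\sum_{k=1}^\infty 2^kr_k,\qquad v_k=2^{-k}e,\qquad
  d_k=(y_k-v_k)^+\wedge(y_k+v_k).
\]
Then $y_k-v_k\le d_k\le y_k+v_k$, which is the required estimate. Also,
\[
  -(-y_k-v_k)^+=0\wedge(y_k+v_k)\le d_k\le(y_k-v_k)^+,
\]
so that $\abs{d_k}\le\bigl(\abs{y_k}-v_k\bigr)^+$. If $k<m$, then $\abs{y_k}\wedge\abs{y_m}\le r_m\le v_m\le v_k$, and hence, by distributivity,
\[
  \abs{d_k}\wedge\abs{d_m}
  \le\bigl(\abs{y_k}-v_m\bigr)^+\wedge\bigl(\abs{y_m}-v_m\bigr)^+
  =\bigl(\abs{y_k}\wedge\abs{y_m}-v_m\bigr)^+=0.\qedhere
\]
\end{proof}

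\begin{remark}
The plan of selecting terms with small overlaps and then removing the overlaps comes from the proof of \cite[Theorem~3.2]{DOT}. That is the only earlier proof of the full statement known to us, and later work refers back to it; see, e.g., \cite[Section~4]{Bil}. It starts with positive nets, controls the double array $x_{\alpha_i}\wedge x_{\alpha_k}$, and for each $k$ sums and estimates a row and a column of this array. A second stage restores the signs by means of a lemma based on the Riesz Decomposition Property.

Above, the double array is not needed because the thresholds $v_k$ decrease: a bound for the overlap at the later index serves both members of a pair. The second stage is not needed because the formula for $d_k$ applies to vectors of arbitrary sign. The norm estimate for the error is replaced by an order estimate, which is read off from the formula.
\end{remark}

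\begin{remark}
The individual devices are not new. The series defining $e$ is the classical one used to extract a relatively uniformly null subsequence from a norm null sequence. The formula for $d_k$ is the lattice form of soft thresholding. The same operation, with threshold $\bigvee_{j\ne k}\abs{y_j}$, is applied to finite families in the proof of \cite[Proposition~3.1]{Bil}.

Subtracting $2^{-n}$ times a fixed vector is familiar from the standard disjoint sequence
\[
  \Bigl(x_{n+1}-4^n\sum_{i\le n}x_i-2^{-n}x\Bigr)^+,
  \qquad 0\le 2^{-n}x_n\le x;
\]
see \cite[Lemma~4.35]{AB}. That construction asks for positive terms of controlled growth, and it makes separate corrections for the earlier and the later terms. Our vector $e$ is built from the overlaps rather than from the terms, so one correction suffices and the size of the $y_k$ plays no role.
\end{remark}

Completeness was used only to find an upper bound $e$ for the norm null sequence $(2^kr_k)$. An upper bound for a subsequence would do, since the other indices can be discarded. Thus Theorem~\ref{main} holds in every normed lattice in which each norm null sequence has an order bounded subsequence; see \cite{BB} for a study of this property. The next example shows that some such step is unavoidable.

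\begin{example}
Let $(p_k)$ be the unit vectors of $c_{00}$, and let $\Omega$ be the union of all the line segments joining two of them. Write $x_k$ for the $k$-th coordinate function on $\Omega$, and let $E$ be the vector sublattice of $\mathbb R^\Omega$ generated by these functions. Each $f\in E$ is a continuous positively homogeneous function of finitely many coordinates, and so is bounded on $\Omega$. Give $E$ the lattice norm $\norm{f}=\sup_\Omega\rho\abs{f}$, where $\rho(p_k)=1$ for all $k$, and $\rho=1/m$ on the open segment between $p_k$ and $p_m$ for $k<m$.

Let $f\in E$ depend only on the first $n$ coordinates, and let $m>n$. Then $x_m\wedge\abs{f}$ vanishes outside the open segments joining $p_m$ to $p_1,\dots,p_n$, so its norm is at most $1/m$. Thus $(x_m)$ is un-null in $E$.

Suppose, in addition, that $\norm{f-x_k}<1$ for some $k$. Then $f(p_k)>0$, and
\[
  f\bigl(tp_k+(1-t)p_m\bigr)=tf(p_k)>0\qquad(0<t\le 1,\ m>n).
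\]
By continuity, every $g\in E$ disjoint from $f$ vanishes at $p_m$, so that $\norm{g-x_m}\ge 1$ for all $m>n$. Hence no subsequence of $(x_m)$ differs from a disjoint sequence in $E$ by a norm null one.
\end{example}

\section{Consequences for uo-convergence and convergence in measure}\label{sec:meas}

The following fact is \cite[Corollary~3.6]{GTX}. To keep this section self-contained, we derive it by a standard Archimedean argument.

\begin{lemma}\label{disj-uo}
If $(d_k)$ is a disjoint sequence in $X$, then $d_k\goesuo 0$.
\end{lemma}

\begin{proof}
Fix $u\in X_+$, put $a_k=\abs{d_k}\wedge u$, and let $U$ be the set of all vectors which dominate a tail of $(a_k)$. Then $u\in U\subseteq X_+$ and $U$ is directed downward, so it suffices to show that $\inf U=0$.

Let $h$ be a lower bound of $U$. Take $w\in U$, say $w\ge a_k$ for all $k\ge n$. For $m>k\ge n$ we have $a_k+a_m=a_k\vee a_m\le w$. Hence $w-a_k\in U$, and so $a_k\le w-h$ for all $k\ge n$. This means that $w-h\in U$. Starting from $u$ and iterating, we get $u-jh\ge 0$ for all $j\in\mathbb N$, whence $h\le 0$.
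\end{proof}

The next statement contains both \cite[Corollary~3.5]{DOT} and \cite[Proposition~4.1]{DOT}, which are proved there by separate arguments. In this form it is due to Deng and de Jeu \cite[Theorem~5.2]{DdJ}.

\begin{corollary}\label{un-uo}
If $x_\alpha\goesun 0$, then $x_{\alpha_k}\goesuo 0$ for some increasing sequence of indices. When $X$ is order continuous, this sequence is un-null as well.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{disj-uo}, for each $u\in X_+$ we have
\[
  \abs{x_{\alpha_k}}\wedge u\le\abs{d_k}\wedge u+2^{-k}e\goeso 0.
\]
In an order continuous space, uo-null sequences are un-null.
\end{proof}

\begin{corollary}[{\cite[Theorem~4.4]{DOT}}]\label{subseq}
Let $X$ be order continuous. Then $x_n\goesun 0$ iff each subsequence of $(x_n)$ has a uo-null subsequence.
\end{corollary}

\begin{proof}
Necessity follows from Corollary~\ref{un-uo}. For sufficiency we argue as in \cite{DOT}. Fix $u\in X_+$. By order continuity, each subsequence of the scalar sequence $\bignorm{\abs{x_n}\wedge u}$ has a null subsequence, so this scalar sequence tends to zero.
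\end{proof}

An AL-representation realizes an order continuous Banach lattice with a weak unit as an ideal in $L_1(\mu)$ for a finite measure $\mu$. Hence the next result contains \cite[Theorem~4.6]{DOT}.

\begin{corollary}
Let $X$ be order continuous, and suppose that, as a vector lattice, $X$ is an ideal in $L_1(\mu)$ for a finite measure $\mu$. A sequence in $X$ is un-null iff it tends to zero in measure.
\end{corollary}

\begin{proof}
We use the classical fact that, for a finite measure, a sequence is null in measure iff each of its subsequences has an a.e.\ null subsequence.

Let $x_n\goesun 0$. By Theorem~\ref{main}, each subsequence has a subsequence $(y_k)$ with $\abs{y_k}\le\abs{d_k}+2^{-k}e$, where $(d_k)$ is disjoint. At almost every point $e$ is finite and at most one $d_k$ is non-zero. Thus $(y_k)$ is a.e.\ null.

Conversely, by Corollary~\ref{subseq} it is enough to check that an a.e.\ null sequence $(y_k)$ in $X$ is uo-null. Given $u\in X_+$, the pointwise suprema $w_n=\sup_{k\ge n}\bigl(\abs{y_k}\wedge u\bigr)$ lie between $0$ and $u$, and hence belong to $X$. They decrease to zero a.e., so $w_n\downarrow 0$ in $X$.
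\end{proof}

\section{In which spaces are un-null and uo-null sequences the same?}\label{sec:atom}

A vector $a>0$ is an \term{atom} if the ideal it generates is $\mathbb Ra$. The space is \term{atomic} if no non-zero vector is disjoint from all the atoms. A \term{component} of $w\in X_+$ is a vector $c$ with $c\wedge(w-c)=0$. We rely on the following textbook facts.
\begin{enumerate}
\item[(a)] $X$ is order continuous iff its order bounded disjoint sequences are norm null, and in this case $X$ is Dedekind complete \cite[Theorem~4.14 and Corollary~4.10]{AB}.
\item[(b)] In a Dedekind complete vector lattice, the band generated by a vector $y$ has a band projection $P_y$, which preserves suprema. The components of a positive vector form a Boolean algebra which is closed under arbitrary suprema \cite[Chapter~1]{AB}.
\item[(c)] If $a$ is an atom, then $\mathbb Ra$ is a projection band. If $c>0$ is not an atom, then $[0,c]$ contains two non-zero disjoint vectors \cite[Theorem~26.4]{LZ}.
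\end{enumerate}

In \cite{DOT}, a ``typewriter'' sequence is constructed on a non-atomic measure space and carried to $X$ by an AL-representation. We build such a sequence inside $X$, by the usual exhaustion argument.

\begin{lemma}\label{typewriter}
Let $X$ be order continuous, and let $w>0$ dominate no atom. Then $[0,w]$ contains a norm null sequence every tail of which has supremum $w$.
\end{lemma}

\begin{proof}
Let $c$ be a non-zero component of $w$, and take non-zero disjoint $y,z\in[0,c]$. Then $P_yc\ge y$ and $c-P_yc\ge z$ split $c$ into two non-zero components. Keeping one piece and splitting the other, again and again, we obtain a disjoint sequence of non-zero components below $c$. By (a), their norms tend to zero.

For each $n$, let $D_n$ be a maximal disjoint family of non-zero components of $w$ of norm less than $1/n$. Then $\sup D_n=w$, for otherwise the preceding paragraph, applied to $c=w-\sup D_n$, would let us enlarge $D_n$.

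The set $D=\bigcup_nD_n$ is infinite, because it contains non-zero vectors of arbitrarily small norm. Given $\delta>0$, each $D_n$ has only finitely many members of norm at least $\delta$ by (a), and it has none if $n\ge 1/\delta$. Hence $D$ can be listed without repetitions as a norm null sequence $(x_i)$. Any finitely many terms lie outside $D_n$ once $n$ is large. So every tail contains some $D_n$, and therefore has supremum $w$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.3]{DOT}}]
The un-null sequences in $X$ are exactly the uo-null ones iff $X$ is order continuous and atomic.
\end{theorem}

\begin{proof}
Suppose that the two classes coincide. As in \cite{DOT}, an order bounded disjoint sequence is uo-null by Lemma~\ref{disj-uo}, hence un-null, hence norm null. By (a), $X$ is order continuous. If some $w>0$ were disjoint from all the atoms, Lemma~\ref{typewriter} would give a norm null, and thus un-null, sequence in $[0,w]$ such that every upper bound of a tail dominates $w$. Such a sequence is not uo-null. Therefore $X$ is atomic.

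Now let $X$ be order continuous and atomic. Then uo-null sequences are un-null. Let $x_n\goesun 0$ and $u\in X_+$, and put
\[
  z_n=\abs{x_n}\wedge u,\qquad s_n=\sup_{k\ge n}z_k,\qquad s=\inf_ns_n.
\]
For an atom $a$, write $P_az_k=\lambda_ka$. Since $0\le\lambda_ka\le z_k\to 0$, we have $\lambda_k\to 0$, and so
\[
  0\le P_as\le P_as_n=\Bigl(\sup_{k\ge n}\lambda_k\Bigr)a\to 0.
\]
Thus $s$ is disjoint from every atom, which forces $s=0$. Hence $z_n\le s_n\downarrow 0$, and $x_n\goesuo 0$.
\end{proof}

\end{document}
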